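\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{tm}{Theorem}
\newtheorem{lm}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}
\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\T}{{\bf T}}
\newcommand{\Y}{{\cal Y}}
\newcommand{\U}{{\cal U}}
\newcommand{\V}{{\cal V}}
\newcommand{\Cc}{{\cal C}}
\newcommand{\Pc}{{\cal P}}
\newcommand{\Fc}{{\cal F}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\pf}[1]{\par\noindent{\bf #1.} }
\newcommand{\fin}{$\;\clubsuit$\par\medskip}
\begin{document}
\begin{center}
{\large WHICH FILTRATION LAWS ARE POSSIBLE\\ FOR A POLYMER IN A POROUS MEDIUM?}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small{\bf Abstract.} Homogenization of a quasi-Newtonian flow in a periodic porous medium gives a nonlinear Darcy's law. In dimension $n\geq3$ we determine the closure of the set of all such laws. For the family of Carreau fluids it is described by an explicit semidefinite condition. For a power-law fluid of index $r$ it consists of the duality maps of subspaces of quotients of $L^{r'}$. We also solve the problem for each Ellis, Cross, Sisko, Bingham and Herschel--Bulkley fluid. The power-law filtration laws of one medium for different indices turn out to be independent, and finitely many strictly admissible measurements are reproduced exactly by one medium. Consequently no formula with finitely many parameters describes polymer filtration.}

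\section{Introduction}
The viscous stress in a polymer melt or solution is commonly modelled by $\eta(|e(u)|)\,e(u)$, where $e(u)=\frac12(\nabla u+\nabla u^t)$. The usual viscosities are the power-law
\begin{equation}\label{pl}
\eta(t)=\mu\,t^{r-2},\qquad \mu>0,\quad r>1,
\end{equation}
and the Carreau law
\begin{equation}\label{car}
\eta(t)=(\eta_0-\eta_\infty)(1+\lambda t^2)^{r/2-1}+\eta_\infty ,\qquad 1<r<2,\ \ \eta_0>\eta_\infty\geq0,\ \ \lambda>0 .
\end{equation}
Bourgeat and Mikeli\'c \cite{BM} homogenized such flows in a periodic porous medium. Bourgeat, Gipouloux and Maru\v si\'c-Paloka \cite{BGM} reduced the two-scale limit to a well posed macroscopic problem $v=\U(f-\nabla P)$, $\dv v=0$. The {\em permeability function} is $\U(\xi)=\int_\Y w_\xi$, where $\Y$ is the fluid part of the cell and $(w_\xi,\pi_\xi)$ is the periodic solution of
\begin{equation}\label{cell}
-\dv\{\eta(|e(w_\xi)|)e(w_\xi)\}+\nabla\pi_\xi=\xi,\quad \dv w_\xi=0\ \mbox{ in }\Y,\qquad w_\xi=0\ \mbox{ on }\partial\Y .
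\end{equation}
The analogous law for Bingham fluids goes back to \cite{LSP}. For stresses with Orlicz growth see \cite{Ka,DFW}.

For a Newtonian fluid $\U(\xi)=K\xi$ with $K$ symmetric and positive definite, so one knows what has to be measured. For a polymer, three kinds of information on the form of $\U$ are available.
\begin{enumerate}
\item The map $\U$ is odd, monotone and coercive, and it is homogeneous in the case (\ref{pl}) \cite{BGM}. It has a convex potential \cite{OGAB,DFW}, and it inherits the symmetries of the medium \cite{ARG}.
\item For (\ref{pl}), with $1/r+1/r'=1$, the engineering literature proposes
\begin{equation}\label{eng}
\U(\xi)_i=|(K\xi)_i|^{r'-2}(K\xi)_i .
\end{equation}
In \cite{BGM} this is obtained asymptotically for narrow perpendicular channels, and rejected in general on the basis of planar computations.
\item In a given network of thin tubes the flow reduces to nonlinear Kirchhoff equations on a graph, see \cite{PPV}.
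\end{enumerate}
These results do not say which maps are permeability functions. We answer that question, up to closure, in every dimension $n\ge3$. The answer is expressed through the {\em power matrices} of a map $\V:\R^n\to\R^n$, that is, the matrices
$$M_{ij}=\xi_i\cdot\V(\xi_j),\qquad 1\le i,j\le N,$$
for all $N$ and all $\xi_1,\dots,\xi_N\in\R^n$. A continuous map is a limit of Carreau permeability functions if and only if each power matrix is the sum of a symmetric positive semidefinite matrix and a matrix $B$ with $|B_{ij}|\le B_{jj}$ (section \ref{s2}). For (\ref{pl}) the condition is that $\V$ satisfy every inequality, linear in $M$, that holds for a single capillary (section \ref{s3}). Five other standard viscosities are treated in section \ref{s4}.

The main point is sufficiency. The condition on $M$ yields a system of capillaries whose pressure drops are tied by arbitrary linear constraints. A rigid porous medium has no gears with which to impose such constraints. We obtain them from a lattice of high dimension, periodic in $n$ directions and insulated in the others, which we then embed in $\R^n$ as a network of tubes.

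The closest results of this type known to us concern linear problems: the realizability theorems of Milton and Cherkaev \cite{MC} and of Camar-Eddine and Seppecher \cite{CS}. They too use the room that three dimensions leave for thin connections. The description of subspaces of quotients of $L^p$ by inequalities inherited from the scalars goes back to Kwapie\'n \cite{Kw}; see \cite{dlS} for related duality theorems. The conjugation argument behind lemma \ref{scheme} is standard convex duality. Lemma \ref{net} is a simple convex relative of the discrete thin film limits of \cite{ABC}, and lemma \ref{tube} is a variational form of the reduction in item 3. We prove all three in full.

Two questions remain open. We do not treat $n=2$, where tubes cannot cross. For a Carreau fluid whose index $r$ is fixed in advance we obtain an inner and an outer bound only.

\section{The Carreau filtration law}\label{s2}
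Throughout, $n\ge3$ and $\vartheta\in\,]0,1[$ are fixed, and limits of maps on $\R^n$ are locally uniform. A {\em medium} is an open set $\Y\ne\T^n$ of the torus $\T^n=\R^n/\Z^n$, with Lipschitz boundary, whose lift to $\R^n$ is connected. Its porosity is $|\Y|$.

A {\em fluid} is given by its flow curve $g(t)=t\eta(t)$. We assume that $g$ is positive, continuous and strictly increasing on $]0,\infty[$, and that $g(t)\sim ct^{r_\infty-1}$ at infinity, with $c>0$ and $r_\infty>1$. A yield stress $g(0+)>0$ is allowed. A pair $(\sigma,E)$ of symmetric matrices is {\em constitutive} if $E\neq0$ and $\sigma=\eta(|E|)E$, or if $E=0$ and $|\sigma|\le g(0+)$. We put $\phi(t)=\int_0^tg$ and $\phi^*(s)=\sup_{t\ge0}(st-\phi(t))$. Then $(\phi^*)'$ is the inverse of $g$, extended by $0$ on $[0,g(0+)]$.

Let $W$ be the space of divergence free fields in $W^{1,r_\infty}(\T^n)^n$ vanishing outside $\Y$. By Korn's inequality and strict convexity, the problem
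\begin{equation}\label{var}
\Psi_\Y(\xi)=\max_{w\in W}\int_\Y\big[\xi\cdot w-\phi(|e(w)|)\big]
\end{equation}
has a unique maximizer $w_\xi$, the weak solution of (\ref{cell}). The function $\Psi_\Y$ is convex, and by this uniqueness it is differentiable, with $\nabla\Psi_\Y=\U$.

\subsection{Statement of the main results}
\begin{tm}\label{t1}
For a continuous map $\V:\R^n\to\R^n$ the following are equivalent.
\begin{itemize}
\item[(a)] $\V$ is a limit of permeability functions of Carreau fluids, the medium and the parameters in (\ref{car}) being allowed to vary.
\item[(b)] For every power matrix $M$ of $\V$ there is a symmetric positive semidefinite matrix $A$ such that
\begin{equation}\label{sdp}
|M_{ij}-A_{ij}|\le M_{jj}-A_{jj}\qquad\mbox{for all } i,j .
\end{equation}
\item[(c)] There are a Hilbert space $H$ and a closed convex set $C=-C$ in $\R^n\times H$, projecting onto $\R^n$, such that
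$$\V=\nabla\Psi,\qquad \Psi(\xi)=\min\{\tfrac12|h|^2\;;\;(\xi,h)\in C\}.$$
\end{itemize}
In (a) the media can be taken of porosity $\vartheta$. The set of limits does not grow if all fluids with a concave flow curve are admitted.
\end{tm}

Now fix the fluid. We call $\V$ {\em attainable} if $\V(\xi)=\lim\alpha_k\,\U_k(\beta_k\xi)$, where the $\U_k$ are the permeability functions of some media and $\alpha_k,\beta_k>0$. The constants only fix the units of velocity and force. Indeed, by (\ref{var}), $\alpha\,\U(\beta\xi)$ is the permeability function of the same medium for the viscosity
\begin{equation}\label{units}
(\alpha\beta)^{-1}\eta(t/\alpha).
\end{equation}
Put $\kappa=\sqrt2/(n-1)$ and
$$\psi(s)=\int_{\{y\in\R^{n-1};\,|y|<1\}}\phi^*(\kappa|s||y|)\,dy,\qquad q=\psi' .$$
The function $\psi$ is even, convex, superlinear and $C^1$, with $\psi(0)=0$. We shall see that $q(s)$ is the flow rate in a capillary of unit radius under the force $s$. For each $N$ we introduce two closed convex cones of $N\times N$ matrices:
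\begin{itemize}
\item $\Pc$, generated by the matrices $(x_i\,q(x_j))$ with $x\in\R^N$;
\item $\Fc$, generated by the matrices $(\sigma_i:E_j)$ with all $(\sigma_i,E_i)$ constitutive.
\end{itemize}

\begin{tm}\label{t2}
Fix any fluid and let $\V$ be continuous. If $\V$ is attainable, then all its power matrices lie in $\Fc$. If they all lie in $\Pc$, then $\V$ is attainable by media of porosity $\vartheta$.
\end{tm}

\subsection{Study of the permeability function}
\begin{lm}\label{nec}
The power matrices of $\alpha\,\U(\beta\,\cdot)$ lie in $\Fc$.
\end{lm}
\pf{Proof} By scaling we may take $\alpha=\beta=1$. The chain rule for subdifferentials \cite{ET}, applied to (\ref{var}), gives $\sigma_i\in L^{r_\infty'}$ such that $(\sigma_i,e(w_{\xi_i}))$ is constitutive a.e.\ and $\int\sigma_i:e(w)=\xi_i\cdot\int w$ for $w\in W$. Hence $M_{ij}=\int_\Y\sigma_i:e(w_{\xi_j})$, which is the integral of a function with values in $\Fc$. \fin

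For $1<s<\infty$ let $J_s(x)=|x|^{s-2}x$. Let $\Cc_s$ be the closed convex cone generated by the matrices $(x_iJ_{s'}(x_j))$, or equivalently by the matrices $(J_s(y_i)y_j)$. Thus $\Cc_2$ is the cone of symmetric positive semidefinite matrices. We also put
$$\Cc_1=\{M\;;\;|M_{ij}|\le M_{jj}\mbox{ for all }i,j\}.$$
On each of these cones $|M_{ij}|\le\operatorname{tr}M$, so the sum of two of them is closed. Condition (\ref{sdp}) says that $M\in\Cc_1+\Cc_2$.

\begin{lm}\label{cones}
\begin{itemize}
\item[(i)] If $(\sigma_i,E_i)$ are constitutive for $g(t)=t^{s-1}$, $s\geq1$, then $(\sigma_i:E_j)\in\Cc_s$.
\item[(ii)] If $g$ is concave, then $\Fc\subset\Cc_1+\Cc_2$.
\item[(iii)] If $g(t)\sim ct^{s-1}$, with $c>0$ and $s\ge1$, either as $t\to0$ or as $t\to\infty$, then $\Cc_s\subset\Pc$.
\item[(iv)] If $M\in\Cc_1$, then $\dist(M,\Cc_r)\to0$ as $r\to1$.
\end{itemize}
\end{lm}
\pf{Proof} (i) For $s=1$ we have $|\sigma_i:E_j|\le|E_j|=\sigma_j:E_j$. For $s>1$ write $|E|^s=c\int|E:\Theta|^s\,d\Theta$, the integral being over the unit sphere of symmetric matrices. Differentiation at $E_i$ in the direction $E_j$ gives
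$$\sigma_i:E_j=c\int J_s(E_i:\Theta)\,(E_j:\Theta)\,d\Theta .$$

(ii) We have $g(t)=g(0+)+bt+\int_0^\infty\min(t,k)\,d\nu(k)$ with $b\ge0$ and $\nu\ge0$, and the stress splits accordingly. The first two terms are covered by (i). For the curve $\min(t,k)$ the stress $\sigma$ is the projection of $E$ on the ball of radius $k$. Put $E'=E-\sigma$. Then $\sigma_i:E_j=\sigma_i:\sigma_j+\sigma_i:E'_j$, and $|\sigma_i:E'_j|\le k|E_j'|=\sigma_j:E'_j$.

(iii) For $x>0$ we have $q(x)=\int_{|y|<1}\kappa|y|\,(\phi^*)'(\kappa x|y|)\,dy$. If $s>1$, dominated convergence gives $t^{1-s'}q(tx)\to c'J_{s'}(x)$ with $c'>0$, as $t\to0$ or $t\to\infty$ respectively. This proves the inclusion.

If $s=1$, then $q$ vanishes exactly on $[-\bar x,\bar x]$, where $\bar x=g(0+)/\kappa>0$. Fix $j$ and $x_i\in[-\bar x,\bar x]$ for $i\ne j$. Divide the generator of $\Pc$ by $q(x_j)$ and let $x_j\downarrow\bar x$. Up to a factor we obtain every matrix of $\Cc_1$ with a single nonzero column, and these generate $\Cc_1$.

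(iv) If $x_j=1$ and $|x_i|<1$ for $i\neq j$, the corresponding generator of $\Cc_r$ tends to the matrix whose $j$-th column is $x$ and whose other columns vanish. Positive combinations of these matrices are dense in $\Cc_1$. \fin

\subsection{Construction of the porous medium}
We use the following facts on finite convex functions on $\R^n$ \cite[theorems 10.8, 10.9, 25.7]{Ro}. A sequence bounded at each point of a dense set has a convergent subsequence. Pointwise convergence is locally uniform. If the functions and their limit are differentiable, the gradients converge too. In particular, successive approximations can be combined by a diagonal argument.

A {\em scheme} $S$ is a finite family of weights $a_k>0$ and vectors $h_k\in\R^{n+d}$, for some $d\ge0$. For each fluid it defines the potential
$$\Psi_S(\xi)=\inf_{\tau\in\R^d}\sum_ka_k\,\psi\big(h_k\cdot(\xi,\tau)\big),$$
which is finite, convex, even and nonnegative, and vanishes at $0$. Distances between matrices are taken in the maximum norm.

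\begin{lm}\label{scheme}
Let $\xi_1,\dots,\xi_N$ span $\R^n$, let $v_1,\dots,v_N\in\R^n$, and suppose that $M=(\xi_i\cdot v_j)$ satisfies $\dist(M,\Pc)<\ep$. Then there is a scheme with
\begin{equation}\label{sub}
\Psi_S(\xi)\ge\Psi_S(\xi_j)+v_j\cdot(\xi-\xi_j)-2N\ep\qquad\mbox{for all }\xi\in\R^n,\ j\le N .
\end{equation}
\end{lm}
\pf{Proof} Write $M_{ij}=\sum_ka_kx_i^ky_j^k+R_{ij}$, a finite sum with $a_k>0$, $y_j^k=q(x_j^k)$ and $|R_{ij}|\le\ep$. Choose $b>0$ with $q(b)>0$. For each $l\le N$ add one more term, with
$$a=\frac{\ep}{b\,q(b)},\qquad x_i=b\,\delta_{il},\qquad y_j=\frac{q(b)}{\ep}R_{lj}.$$
For the enlarged family $M_{ij}=\sum_ka_kx_i^ky_j^k$ exactly. Let $\psi^*$ be the conjugate of $\psi$. The quantity $\psi(x_j^k)+\psi^*(y_j^k)-x_j^ky_j^k$ vanishes for the old terms. For the new ones it is at most $\psi(b)+\psi^*(q(b))+bq(b)=2bq(b)$. Therefore
\begin{equation}\label{gap}
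\sum_ka_k\psi(x_j^k)+\sum_ka_k\psi^*(y_j^k)\le\xi_j\cdot v_j+2N\ep .
\end{equation}

Put $d=N-n$. As the $\xi_i$ span $\R^n$, there are $\tau_i\in\R^d$ such that the vectors $(\xi_i,\tau_i)$ form a basis of $\R^{n+d}$. Define $h_k$ by $h_k\cdot(\xi_i,\tau_i)=x_i^k$ for all $i$. Then
$$\sum_ka_ky_j^kh_k=(v_j,0),$$
because both sides have the scalar product $M_{ij}$ with $(\xi_i,\tau_i)$. By Young's inequality, for every $(\xi,\tau)$,
$$\sum_ka_k\psi\big(h_k\cdot(\xi,\tau)\big)\ge\xi\cdot v_j-\sum_ka_k\psi^*(y_j^k).$$
The choice $\tau=\tau_j$ shows that $\Psi_S(\xi_j)\le\sum_ka_k\psi(x_j^k)$. With (\ref{gap}) these two inequalities give (\ref{sub}). \fin

A {\em network} $G$ is a finite oriented graph, with loops and multiple edges allowed, in which each edge $\gamma$, going from $\gamma^-$ to $\gamma^+$, carries a vector $z_\gamma\in\Z^n$. Its lift has the nodes $(b,z)$, with $b$ a node of $G$ and $z\in\Z^n$, and has an edge from $(\gamma^-,z)$ to $(\gamma^+,z+z_\gamma)$. We require the lift to be connected. The Kirchhoff potential for identical capillaries is
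\begin{equation}\label{kir}
\Psi_G(\xi)=\min_P\sum_\gamma\psi(s_\gamma),\qquad s_\gamma=\xi\cdot z_\gamma+P(\gamma^+)-P(\gamma^-),
\end{equation}
where $P$ runs over the real functions on the nodes.

\begin{lm}\label{net}
Let finitely many schemes and finitely many fluids be given. For each scheme $S$ there are networks $G_k$ such that $\alpha_k\Psi_{G_k}(\beta_k\xi)\to\Psi_S(\xi)$ for all the fluids. The constants $\alpha_k,\beta_k>0$ are the same for all the schemes and fluids.
\end{lm}
\pf{Proof} Adding idle variables, we give all the schemes the same $d$. The denominators below are chosen common to all of them.

If a vector is added to a scheme with a weight tending to $0$, the potential decreases to $\Psi_S$. So we may assume that $S$ contains the coordinate vectors ${\bf e}_i$ of $\R^{n+d}$, with rational weights. These terms confine the minimizing $\tau$ to a bounded set. Hence $\Psi_S(\xi)$ is continuous in the other $a_k$ and $h_k$, and we may take these rational. Let $D$ be a common denominator of the $h_k$, and add the vectors ${\bf e}_i/D$ with small rational weights. Finally rescale $(\xi,\tau)$ by $D$, clear the denominators of the weights, and repeat each vector according to its weight. We are reduced to
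$$\Psi_S(\xi)=\min_{\tau\in\R^d}\sum_k\psi(\xi\cdot z_k+\tau\cdot t_k),$$
where the family $(z_k,t_k)\in\Z^n\times\Z^d$ contains all the coordinate vectors.

If $d=0$, this is a network with one node. Otherwise let $G_m$ have the nodes $b\in\{1,\dots,m\}^d$. For each $k$, join $b$ to $b+t_k$ by an edge carrying $z_k$ whenever both are nodes. The lift is connected because the coordinate vectors are present. The choice $P(b)=\tau\cdot b$ gives $\Psi_{G_m}\le m^d\Psi_S$.

For the converse, fix $\xi$ and a minimizer $P$, and put $\Delta_iP(b)=P(b+{\bf e}_i)-P(b)$. Since $\psi(s)\ge|s|-C$, the edges of type $(0,{\bf e}_i)$ give $\sum_{b,i}|\Delta_iP(b)|\le Cm^d$. Take a nonzero $\chi\in C_c^\infty(]0,1[^d)$ with $0\le\chi\le1$, and set
$$\chi_b=\chi(b/m),\qquad X=\sum_b\chi_b,\qquad \tau_i=\frac1X\sum_b\chi_b\,\Delta_iP(b).$$
Then $X/m^d\to\int\chi$, and $\tau$ stays bounded. Write $P(b+t_k)-P(b)$ as a sum of unit increments along a fixed lattice path. For large $m$ the path stays in the box whenever $\chi_b\neq0$. A bounded shift of $b$ changes $\chi_b$ by $O(1/m)$, so
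$$\frac1X\sum_b\chi_b\,[P(b+t_k)-P(b)]=\tau\cdot t_k+O(1/m).$$
Jensen's inequality now gives
$$\Psi_{G_m}(\xi)\ge X\sum_k\psi\big(\xi\cdot z_k+\tau\cdot t_k+O(1/m)\big)\ge X\,[\Psi_S(\xi)-o(1)].$$
Since $\int\chi$ can be taken close to $1$, we get $m^{-d}\Psi_{G_m}\to\Psi_S$. \fin

We now turn a network into a medium. Fix a closed cube $Q\subset\T^n$ with $\vartheta<|Q|<1$. Represent the nodes by points $x_b\in\R^n$, distinct modulo $\Z^n$ and outside the lift of $Q$. Represent each edge by a polygonal arc, also called $\gamma$, that goes from $x_{\gamma^-}$ to $x_{\gamma^+}+z_\gamma$ and avoids the lift of $Q$. Since $n\ge3$, after a small displacement of the corners the arcs project to an embedded graph in $\T^n$. By inserting zigzags in small disjoint balls we give all of them the same length $L$. We add a simple polygonal arc $\gamma_0$ from one node to the centre of $Q$. It meets the graph only at that node, and it meets $Q$ in a segment perpendicular to a face.

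Given radii $\rho=(\rho_\gamma)$ and a small $\delta>0$, let $\Y_{\delta,\rho}$ be the union of
\begin{itemize}
\item the open $\rho_\gamma\delta$-neighbourhoods of the edges $\gamma$,
\item the open $\delta$-neighbourhood of $\gamma_0$,
\item the open cube, obtained by shrinking $Q$ about its centre, for which $|\Y_{\delta,\rho}|=\vartheta$.
\end{itemize}
The cube is a dead-end pore, and its side depends continuously on $\rho$. Near each junction the domain is a finite union of convex sets containing a common ball, so its boundary is Lipschitz. Thus $\Y_{\delta,\rho}$ is a medium.

Let $\Psi_{G,\rho}$ be defined by (\ref{kir}) with $\psi(s_\gamma)$ replaced by $\psi_\gamma(s_\gamma)$, where
$$\psi_\gamma(s)=\rho_\gamma^{n-1}\psi(\rho_\gamma s)=\int_{|y|<\rho_\gamma}\phi^*(\kappa|s||y|)\,dy .$$

\begin{lm}\label{tube}
For every fluid, $L^{-1}\delta^{1-n}\,\Psi_{\Y_{\delta,\rho}}(L\xi/\delta)\to\Psi_{G,\rho}(\xi)$ as $\delta\to0$, locally uniformly with respect to $\xi$ and to the radii $\rho_\gamma>0$.
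\end{lm}
\pf{Proof} Fix $\xi$ and $\rho$, and let $P$, $s_\gamma$ be optimal for $\Psi_{G,\rho}(\xi)$. The fluxes $F_\gamma=\psi_\gamma'(s_\gamma)$ are balanced at each node. Hence
\begin{equation}\label{bal}
\sum_\gamma F_\gamma\,\xi\cdot(x_{\gamma^+}+z_\gamma-x_{\gamma^-})=\sum_\gamma F_\gamma s_\gamma .
\end{equation}
Along a straight piece of $\gamma$ we denote by $\ell$ the arc length, by ${\bf t}$ the unit tangent and by $y\perp{\bf t}$ the transverse variable. Let $\ep>0$.

{\em Lower bound.} Consider the radial function $\theta$ that vanishes for $|y|=\rho_\gamma$ and satisfies
$$\nabla\theta=-\sqrt2\,\operatorname{sgn}(s_\gamma)\,(\phi^*)'(\kappa|s_\gamma||y|)\,y/|y| .$$
We have $\int\theta=-\frac1{n-1}\int y\cdot\nabla\theta=F_\gamma$. The equality case of Young's inequality gives $\int\phi(|\nabla\theta|/\sqrt2)=F_\gamma s_\gamma-\psi_\gamma(s_\gamma)$. By density there is $\theta_\gamma\in C_c^\infty(\{|y|<\rho_\gamma\})$ with
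$$\int\theta_\gamma=F_\gamma,\qquad\int\phi(|\nabla\theta_\gamma|/\sqrt2)\le F_\gamma s_\gamma-\psi_\gamma(s_\gamma)+\ep .$$
On the straight pieces take $w=\delta\,\theta_\gamma(y/\delta)\,{\bf t}$, for which $|e(w)|=|\nabla\theta_\gamma|/\sqrt2$.

Around a node or a corner, dilate space and velocity by $1/\delta$. The tubes become neighbourhoods of finitely many distinct half-lines, independent of $\delta$. Multiply each profile by a smooth function of the axial variable, equal to $0$ until the tubes have separated and to $1$ farther out. The divergence of the resulting field is smooth and has compact support in the union of the tubes. Its integral is zero, because the fluxes are balanced. That union is connected, so the divergence is cancelled by a smooth field compactly supported in it \cite[section III.3]{Ga}.

Scaling back, we obtain $w\in W$ with $|w|\le C\delta$ and $|\nabla w|\le C$. It coincides with the profiles outside a set of measure $O(\delta^n)$. Inserting it in (\ref{var}) and using (\ref{bal}), we find
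$$\Psi_{\Y_{\delta,\rho}}(L\xi/\delta)\ge L\delta^{n-1}\sum_\gamma[\psi_\gamma(s_\gamma)-\ep]-C\delta^n .$$

{\em Upper bound.} On each edge choose a smooth function $\chi_\gamma(\ell)$, vanishing near the ends and the corners, with $0\le\chi_\gamma\le1+\ep$ and $\int\chi_\gamma=L$. For small $\delta$ we define a smooth function $u$ on the lifted medium. It equals $\xi\cdot z+P(b)$ near $x_b+z$, and also in the dead end attached to that point, if there is one. Along $\gamma$ it satisfies $\nabla u=L^{-1}s_\gamma\chi_\gamma{\bf t}$. These requirements are consistent by the definition of $s_\gamma$. Since $u-\xi\cdot x$ is periodic, $\int\xi\cdot w=\int\nabla u\cdot w$ for all $w\in W$.

In the straight pieces put
$$\sigma=-\frac{s_\gamma}{(n-1)\delta}\Big[\chi_\gamma\,(y\otimes{\bf t}+{\bf t}\otimes y)-\tfrac12\chi_\gamma'\,|y|^2(I-{\bf t}\otimes{\bf t})\Big],$$
and put $\sigma=0$ elsewhere. The divergence of the bracket is $(n-1)\chi_\gamma{\bf t}+\chi_\gamma'y-\chi_\gamma'y$. Thus $-\dv\sigma=(L/\delta)\nabla u$, and for all $w\in W$
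$$\int\Big[\frac L\delta\,\xi\cdot w-\phi(|e(w)|)\Big]=\int\big[\sigma:e(w)-\phi(|e(w)|)\big]\le\int\phi^*(|\sigma|).$$
Since $|\sigma|\le(1+\ep)\kappa|s_\gamma||y|/\delta+C\delta$, the last integral is at most
$$L\delta^{n-1}\Big[\sum_\gamma\psi_\gamma((1+\ep)s_\gamma)+o(1)\Big].$$

Let $\delta\to0$ and then $\ep\to0$. The same test fields serve if the radii depend on $\delta$ and tend to $\rho$, because the profiles and the corrections have compact support. This gives the uniformity. \fin

\subsection{Proofs of the main theorems}
\begin{prop}\label{suff}
Let $\V$ be continuous and let a family of fluids be given. Suppose that for every power matrix $M$ of $\V$ and every $\ep>0$, one of the fluids satisfies $\dist(M,\Pc)<\ep$. Then $\V=\nabla\Psi$, where $\Psi$ is a limit of potentials of schemes for fluids of the family. Moreover $\V(\xi)=\lim\alpha_k\U_k(\beta_k\xi)$, for fluids of the family and media of porosity $\vartheta$.
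\end{prop}
\pf{Proof} Let $(\xi_j)$ be dense in $\R^n$. For large $N$ apply lemma \ref{scheme} to $\xi_1,\dots,\xi_N$, with $v_j=\V(\xi_j)$ and $\ep=N^{-2}$, and call the potential $\Psi_N$. Taking $\xi=0$ in (\ref{sub}), we get $0\le\Psi_N(\xi_j)\le\xi_j\cdot v_j+2/N$ for $j\le N$. So a subsequence converges to a convex function $\Psi$, and (\ref{sub}) gives $\V(\xi_j)\in\partial\Psi(\xi_j)$. By continuity $\V(\xi)\in\partial\Psi(\xi)$ for all $\xi$. A convex function with a continuous selection of subgradients is differentiable, so $\V=\nabla\Psi$.

By lemma \ref{net}, and lemma \ref{tube} with $\rho_\gamma=1$, each $\Psi_N$ is a limit of functions $\alpha\Psi_\Y(\beta\xi)$ with $|\Y|=\vartheta$. Hence so is $\Psi$, and the gradients converge. \fin

\pf{Proof of theorem \ref{t2}} Combine lemma \ref{nec} and proposition \ref{suff}. \fin

\pf{Proof of theorem \ref{t1}} For (\ref{car}) we have
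$$g''(t)=-(\eta_0-\eta_\infty)(2-r)\lambda t\,(1+\lambda t^2)^{r/2-3}\,[3+(r-1)\lambda t^2]<0 .$$
By lemmas \ref{nec} and \ref{cones}(ii), every limit of permeability functions of fluids with concave flow curves satisfies (b). In particular (a) implies (b).

Assume (b), and consider the fluids $\eta(t)=(1+t^2)^{r/2-1}$, $1<r<2$. For them $\Cc_2+\Cc_r\subset\Pc$, by lemma \ref{cones}(iii). By lemma \ref{cones}(iv), proposition \ref{suff} applies to this family. The change of units (\ref{units}) preserves the class (\ref{car}), so (a) holds with porosity $\vartheta$.

We next deduce (c) from (b). In (\ref{sdp}) we have $A_{jj}\le M_{jj}$, hence $A_{ij}^2\le M_{ii}M_{jj}$. By Tychonoff's theorem there is one positive semidefinite kernel on $\R^n\times\R^n$ that serves for all finite families. Write it as $\langle h_\zeta,h_\xi\rangle$ in a Hilbert space $H$. Then
\begin{equation}\label{ker}
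|\zeta\cdot\V(\xi)-\langle h_\zeta,h_\xi\rangle|\le\xi\cdot\V(\xi)-|h_\xi|^2\qquad\mbox{for all }\zeta,\xi .
\end{equation}
Let $C$ be the closed convex hull of the points $\pm(\zeta,h_\zeta)$. From (\ref{ker}) we get
\begin{equation}\label{vi}
\langle h-h_\xi,h_\xi\rangle\ge(\zeta-\xi)\cdot\V(\xi)\qquad\mbox{for all }(\zeta,h)\in C .
\end{equation}
The left side is at most $\frac12|h|^2-\frac12|h_\xi|^2$. So the convex function $\Psi$ in (c) satisfies $\Psi(\xi)=\frac12|h_\xi|^2$ and $\V(\xi)\in\partial\Psi(\xi)$. As $\V$ is continuous, (c) follows.

Conversely, assume (c) and let $h_\xi$ realize the minimum. Then $(\xi,h_\xi)$ minimizes $\frac12|h|^2-\zeta\cdot\V(\xi)$ over $(\zeta,h)\in C$, and (\ref{vi}) is the optimality condition. Testing it with $\pm(\zeta,h_\zeta)$ gives (\ref{ker}), hence (b). \fin

\begin{rem}\rm
Theorem \ref{t1} gives restrictions that do not follow from monotonicity and the existence of a potential. By (c), $\sqrt{\Psi_\Y}$ is convex. By (\ref{ker}),
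$$|\zeta\cdot\U(\xi)-\xi\cdot\U(\zeta)|\le\Delta(\xi)+\Delta(\zeta),\qquad\Delta(\xi)=\xi\cdot\U(\xi)-2\Psi_\Y(\xi).$$
So in every medium the failure of reciprocity is bounded by the shear thinning observed along the two rays. In particular a limit law that is linear on each ray is linear.
\end{rem}

\section{The power-law filtration law}\label{s3}
In this section $\eta(t)=t^{r-2}$ with $1<r<\infty$, and $p=r'$. Then $\psi(s)=c|s|^p$. Dilating a medium by $\ell$ multiplies its mean velocity by $\ell^p$. Therefore the attainable maps are exactly the limits of the filtration laws of this one fluid, without any normalization, when the size of the period is left free.

\subsection{Statement of the main results}
\begin{tm}\label{t3}
For a continuous map $\V:\R^n\to\R^n$ the following are equivalent.
\begin{itemize}
\item[(a)] $\V$ is attainable (and then it is attainable with porosity $\vartheta$).
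\item[(b)] Whenever a real matrix $(b_{ij})$ satisfies $\sum b_{ij}\,x_i|x_j|^{p-2}x_j\ge0$ for all $x_1,\dots,x_N\in\R$, one has $\sum b_{ij}\,\xi_i\cdot\V(\xi_j)\ge0$ for all $\xi_1,\dots,\xi_N\in\R^n$.
\item[(c)] There are a measure $\nu$, a linear map $A:\R^n\to L^p(\nu)$ and a closed subspace $T\subset L^p(\nu)$ such that
\begin{equation}\label{sq}
\V=\nabla\Psi,\qquad\Psi(\xi)=\tfrac1p\dist(A\xi,T)^p .
\end{equation}
\end{itemize}
\end{tm}

In practice one measures Darcy's tensor and the porosity, and tries to predict the polymer flow from them. The next theorem shows that they put no restriction on the shape of the law. We write $\U^r$ to indicate the index. For $\xi_1,\dots,\xi_N$ spanning $\R^n$ we define the closed convex cone of admissible measurements
$$D_r=\{(v_1,\dots,v_N)\in\R^{nN}\;;\;(\xi_i\cdot v_j)\in\Cc_r\}.$$
By lemmas \ref{nec} and \ref{cones}(i), $(\alpha\,\U^r(\beta\xi_j))_j\in D_r$ for every medium.

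\begin{tm}\label{t4}
Let $r_1,\dots,r_I\in\,]1,\infty[$ be distinct.
\begin{itemize}
\item[(i)] Let $\V_i$ be attainable for the index $r_i$, for each $i$. Then there is a single sequence of media of porosity $\vartheta$, and of constants, such that $\alpha_k\U_k^{r_i}(\beta_k\xi)\to\V_i(\xi)$ for all $i$.
\item[(ii)] Let $(v^i_j)$ lie in the relative interior of $D_{r_1}\times\dots\times D_{r_I}$. Then there are a medium of porosity $\vartheta$ and $\alpha,\beta>0$ such that $\alpha\,\U^{r_i}(\beta\xi_j)=v_j^i$ for all $i,j$.
\item[(iii)] If $r\neq2$ and no two $\xi_j$ are collinear, then $D_r$ has nonempty interior in $\R^{nN}$.
\end{itemize}
\end{tm}
The relative interior of $D_2$ consists of the lists $(K\xi_j)$ with $K$ symmetric and positive definite. So even if Darcy's tensor and the porosity are prescribed exactly, the period being free, the velocities $\U^r(\xi_1),\dots,\U^r(\xi_N)$ in (iii) fill an open subset of $\R^{nN}$, up to a common factor.

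A formula that depends in a locally Lipschitz way on finitely many parameters covers only a null set once $N$ is large. Hence, for $r\ne2$, {\bf neither (\ref{eng}) nor any other such formula holds for all media.}

\subsection{Proofs of the main theorems}
\pf{Proof of theorem \ref{t3}} By the separation theorem, (b) means that all power matrices lie in $\Cc_r$. Lemma \ref{cones} gives $\Fc\subset\Cc_r\subset\Pc$. So (a) and (b) are equivalent by theorem \ref{t2}.

Let $\Psi$ have the form (\ref{sq}), and let $f_\xi$ be the element of least norm in $A\xi+T$. Then $J_p(f_\xi)$ annihilates $T$. The convex function $\zeta\mapsto\Psi(\xi+\zeta)$ lies below $\frac1p\|f_\xi+A\zeta\|^p$, with equality at $\zeta=0$. So $\Psi$ is differentiable, and
$$\zeta\cdot\nabla\Psi(\xi)=\int A\zeta\;J_p(f_\xi)\,d\nu=\int f_\zeta\,J_p(f_\xi)\,d\nu .$$
Thus (c) implies (b).

If (b) holds, proposition \ref{suff} gives $\V=\nabla\Psi$, with $\Psi$ a limit of potentials of schemes. These have the form (\ref{sq}), with data $(\nu_k,A_k,T_k)$. It remains to see that this form is preserved by finite limits. Replacing $A_k{\bf e}_i$ by the element of least norm in its coset, we make $(A_k)$ bounded. The ultraproduct of the spaces $L^p(\nu_k)$ along a free ultrafilter is an $L^p$ space \cite{DK}. Let $A$ and $T$ be the ultraproducts of the $A_k$ and the $T_k$. The best approximations of $A_k\xi$ in $T_k$ are bounded, so $\dist(A\xi,T)=\lim\dist(A_k\xi,T_k)$. \fin

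\pf{Proof of theorem \ref{t4}} (i) Put $p_i=r_i'$. Given a scheme $S$, an index $i$ and $\Lambda>1$, the expression
$$2^{p_i-1}\inf_{\zeta\in\R^n}\big\{\Lambda^{-p_i}\Psi_S(\Lambda(\xi-\zeta))+\Lambda^{p_i}\Psi_S(\zeta/\Lambda)\big\}$$
is the potential of a new scheme, which does not depend on the fluid. For the index $r_i$ it equals $\Psi_S(\xi)$, by convexity and homogeneity. For the index $r_j$, $j\ne i$, the choice $\zeta=0$ or $\zeta=\xi$ bounds it by $2^{p_i-1}\Lambda^{-|p_j-p_i|}\Psi_S(\xi)$, which tends to $0$ as $\Lambda\to\infty$.

With proposition \ref{suff} we thus obtain schemes whose potentials tend to that of $\V_i$ for the index $r_i$, and to $0$ for the other indices. When schemes are joined with separate variables $\tau$, their potentials add. We join these schemes over $i$ and apply lemmas \ref{net} and \ref{tube}.

(ii) First, every $(v_j)\in D_r$ is the list of values of an attainable map. Indeed, let $\ep\to0$ in lemma \ref{scheme}. The seminorms $\Psi_S^{1/p}$ are bounded at the $\xi_j$, so a subsequence of the potentials converges. The limit $\Psi$ has the form (\ref{sq}), and $\nabla\Psi(\xi_j)=v_j$ by (\ref{sub}).

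Let $v^*$ be the given point and let $E$ be the linear span of $\prod D_{r_i}$. Each $D_{r_i}$ is a nonzero cone containing no line, so the component of $v^*$ in it is nonzero. A small simplex around that component, transversal to its ray, provides a basis of the span of $D_{r_i}$ which lies in $D_{r_i}$ and in which the component has positive coordinates. In this way we get a basis $u^1,\dots,u^m$ of $E$, with each $u^l$ in a single factor $D_{r_{i(l)}}$, and $v^*=\sum c_lu^l$ with $c_l>0$. Fix a closed ball $B\subset\,]0,\infty[^m$ centred at $c$.

By the proof of (i) and lemma \ref{net} there are networks $G_l$ and common constants $\alpha,\beta$ with the following property: the gradients of $\alpha\Psi_{G_l}(\beta\,\cdot)$ at the points $\xi_j$, listed for all the indices, are as close to $u^l$ as we wish. Glue the $G_l$ together at one node to form $G$. For $\lambda\in B$ give the edges of $G_l$ the radius $\rho_l=\lambda_l^{1/(n-1+p_{i(l)})}$. For the index $r_i$ we then have
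$$\Psi_{G,\rho}=\sum_l\rho_l^{\,n-1+p_i}\,\Psi_{G_l}.$$
The gradients of $\alpha L^{-1}\delta^{1-n}\Psi_{\Y_{\delta,\rho}}(L\beta\,\cdot/\delta)$ at the $\xi_j$, listed for all the indices, form a point of $E$. Let $\Theta(\lambda)\in\R^m$ be its coordinates. Choose first the networks and then $\delta$. By lemma \ref{tube} we can make $|\Theta(\lambda)-\lambda|$ smaller than the radius of $B$ for all $\lambda\in B$.

For this fixed $\delta$ the map $\Theta$ is continuous. Indeed, let $\rho^k\to\rho$. Every compact subset of $\Y_{\delta,\rho}$ eventually lies in $\Y_{\delta,\rho^k}$, and every compact subset of its exterior eventually lies outside. Compactly supported divergence free fields are dense in $W$, since the boundary is Lipschitz. This gives lower semicontinuity of (\ref{var}) in $\rho$. The maximizers are bounded and their weak limits lie in $W$, which gives upper semicontinuity. So the potentials converge, and so do their gradients.

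By Brouwer's theorem the map $\lambda\mapsto c+\lambda-\Theta(\lambda)$ has a fixed point in $B$. At that point $\Theta(\lambda)=c$, as required.

(iii) It suffices to show that $D_r$ spans $\R^{nN}$. Suppose that $\sum_j\zeta_j\cdot v_j=0$ on $D_r$, and put $s=\min(r,p)\in\,]1,2[$. We claim that there are invertible matrices $B_j$ with
\begin{equation}\label{rel}
\sum_j(B_j\zeta_j\cdot\theta)\,J_s(\xi_j\cdot\theta)=0\qquad\mbox{for all }\theta\in\R^n .
\end{equation}
If $s=p$, use the attainable maps $\xi\mapsto J_p(\xi\cdot\theta)\theta$ and $B_j=I$.

If $s=r$, consider $(|v|^r+t|\theta\cdot v|^r)^{1/r}$ for $t\ge0$. It is the norm of a subspace of $L^r$, so its dual norm is that of a quotient of $L^p$. By theorem \ref{t3}, the solutions $v_j(t)$ of $|v|^{r-2}v+tJ_r(\theta\cdot v)\theta=\xi_j$ form a point of $D_r$. If no $\xi_j\cdot\theta$ vanishes, the implicit function theorem gives $v_j'(0)=-J_r(\xi_j\cdot\theta)B_j\theta$, with $B_j$ symmetric, positive definite and independent of $\theta$. This proves (\ref{rel}) for such $\theta$, and by continuity for all $\theta$.

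Near a point of $\xi_j^\perp$ that lies on no other $\xi_i^\perp$, all the other terms of (\ref{rel}) are smooth, so the $j$-th term is smooth too. Since $J_s$ is not Lipschitz at $0$, we get $B_j\zeta_j\cdot\theta=0$ on $\xi_j^\perp$, that is, $B_j\zeta_j=c\,\xi_j$. The $j$-th term is then $c|\xi_j\cdot\theta|^s$, which is $C^2$ only if $c=0$. Hence all the $\zeta_j$ vanish. \fin

\begin{ex}\rm
Let $1<r<2$ and $\Psi(\xi)=\frac1p(\sum_i|\xi_i|^s)^{p/s}$, $1<s<\infty$. Then $\nabla\Psi$ is attainable if and only if $2\le s\le p$. The two ends of this interval are the isotropic law and the engineering law (\ref{eng}) with $K=I$.

Indeed, for $r\le s'\le2$ the space $\ell^n_{s'}$ embeds isometrically in $L^r$ (by stable random variables if $s'>r$), and (\ref{sq}) follows by duality. Conversely, assume (\ref{sq}). Clarkson's inequality for $f_{{\bf e}_1+{\bf e}_2}$ and $f_{{\bf e}_1-{\bf e}_2}$ gives $2\le2^{p/s}$, so $s\le p$. Moreover
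$$2(1+t^s)^{p/s}\le\|f_{{\bf e}_1}+tf_{{\bf e}_2}\|^p+\|f_{{\bf e}_1}-tf_{{\bf e}_2}\|^p=2+O(t^2)\qquad\mbox{as }t\downarrow0,$$
so $s\ge2$.
\end{ex}

\begin{ex}\rm
By theorem \ref{t3}, proposition \ref{suff} and lemma \ref{net}, the potential of {\em every} medium is a limit of rescaled Kirchhoff potentials (\ref{kir}). So for a given power-law fluid, networks of identical capillaries are as general as the Stokes cell problem. Bundles of independent capillaries are not. For $r=4/3$ their potentials $\sum a_k(\xi\cdot z_k)^4$, and all limits of these, are polynomials. This excludes the attainable law with $s=3$ in the previous example.
\end{ex}

\section{Other viscosity laws}\label{s4}
The two bounds of theorem \ref{t2} also coincide for several other standard models. We write them in units in which their constants equal $1$, as (\ref{units}) permits.

\begin{tm}\label{t5}
Let $1<r<2$ and fix one of the fluids below. A continuous map is attainable if and only if all its power matrices lie in the indicated cone. It is then attainable with porosity $\vartheta$.
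\begin{center}\rm
\begin{tabular}{|l|l|c|}\hline
fluid & flow curve & cone\\ \hline
Bingham & $g=1+t$ & $\Cc_1+\Cc_2$\\
Herschel--Bulkley & $g=1+t^{r-1}$ & $\Cc_1+\Cc_r$\\
Sisko & $g=t+t^{r-1}$ & $\Cc_2+\Cc_r$\\
Ellis & $t=g+g^{r'-1}$ & $\Cc_2+\Cc_r$\\
Cross & $g=t/(1+t^{2-r})$ & $\Cc_2+\Cc_r$\\ \hline
\end{tabular}
\end{center}
\end{tm}
\pf{Proof} In each line the two subscripts are the values of $s$ for which $g\sim t^{s-1}$ at $0$ and at $\infty$. By lemma \ref{cones}(iii) the cone is contained in $\Pc$. By theorem \ref{t2} it remains to show that it contains $\Fc$.

In the first three lines the stress is the sum of two power-law stresses at the same strain. In the fourth, the strain is the sum of two power-law strains at the same stress. So lemma \ref{cones}(i) applies to these four.

For the last line we show that the Cross viscosity $\eta_C$ is an average of rescaled Ellis viscosities $\eta_E$. Put $b=2-r$ and $a=1/b-1$. Both viscosities decrease from $1$ to $0$, so they are the tail functions of positive random variables $X_C$ and $X_E$. Their inverse functions are $(1-u)^{1/b}u^{-1/b}$ and $(1-u)^au^{-1/b}$. Hence, for imaginary $z$,
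$${\bf E}\,X_C^z=\Gamma(1+z/b)\Gamma(1-z/b),\qquad{\bf E}\,X_E^z=\frac{\Gamma(1+az)\Gamma(1-z/b)}{\Gamma(2-z)} .$$
Let $Y_1$ be a standard positive stable variable of index $ab=r-1$, so that ${\bf E}\,Y_1^{-az}=\Gamma(1+z/b)/\Gamma(1+az)$ \cite{Zo}. Let $Y_2$ have the density $xe^{-x}$, so that ${\bf E}\,Y_2^{-z}=\Gamma(2-z)$. Take $X_E,Y_1,Y_2$ independent and put $Y=Y_1^{-a}/Y_2$. Then $X_C$ and $YX_E$ have the same law, which means that $\eta_C(t)={\bf E}\,\eta_E(t/Y)$. Therefore each generator of $\Fc$ for the Cross fluid is an average of elements of $\Cc_2+\Cc_r$. \fin

In particular, the laws attainable with a single Bingham fluid are exactly the limits of Carreau laws described in theorem \ref{t1}. For one Carreau fluid with $\eta_\infty=0$, theorem \ref{t2} and lemma \ref{cones} place the attainable set between that of the Ellis fluid with the same index and that of the Bingham fluid.

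\end{document}
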